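\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\sgn{\operatorname{sgn}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Littlewood polynomials of every possible shape exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all uniform limits on the unit circle of $|P|^2/N$, where $P$ has $N$ coefficients, each equal to $\pm1$, and $N\to\infty$. They are exactly the continuous spectral densities of stationary $\pm1$-valued processes. The constant density corresponds to ultraflat polynomials. Every even continuous function with mean $1$ and minimum at least $1/2$ is a limit, and the constant $1/2$ is best possible.
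\end{abstract}

\maketitle

\section{Introduction}

Write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. A \emph{Littlewood polynomial of length $N$} is a function
\[
 P(t)=\sum_{k=0}^{N-1}\eps_ke(kt),\qquad \eps_k\in\{-1,1\},
\]
and we call $|P|^2/N$ its \emph{profile}. A \emph{sign process} is a stationary sequence $X=(X_k)_{k\in\Z}$ of random variables with values in $\{-1,1\}$. Its \emph{spectral measure} is the even probability measure $\mu$ on $\T$ with $\E[X_0X_k]=\int e(kt)\,d\mu(t)$, and the density of $\mu$, if there is one, is its \emph{spectral density}. Our main result describes every shape that a long Littlewood polynomial can take.

\begin{theorem}\label{thm:main}
Let $f\colon\T\to[0,\infty)$ be continuous. There exist Littlewood polynomials $P_N$, one of each length $N$, such that
\begin{equation}\label{eq:limit}
 \max_{t\in\T}\bigg|\frac{|P_N(t)|^2}{N}-f(t)\bigg|\to0
\end{equation}
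if and only if $f$ is the spectral density of a sign process.
\end{theorem}

The condition is necessary even if we ask only for weak convergence along a subsequence. So any continuous shape that can be achieved on average can be achieved at every point of the circle at once.

Previous work has concentrated on the constant profile. Erd\H{o}s~\cite{E57} asked, and Littlewood~\cite{L66} conjectured, that the profile can be kept between two positive constants. The upper bound is given by the Rudin--Shapiro polynomials~\cite{R59}, and the conjecture was proved by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}. For complex coefficients of modulus one, Kahane~\cite{Ka80} had found \emph{ultraflat} polynomials, whose profiles tend uniformly to~$1$; see also Bombieri and Bourgain~\cite{BB}. For Littlewood polynomials this was achieved only very recently, by OpenAI~\cite{O1,O2}. The main theorem of~\cite{O2} is the case $f=1$ of Theorem~\ref{thm:main}, in which the $X_k$ are independent.

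The covariances of sign processes form a classical convex set, whose study goes back to McMillan~\cite{M55}. It is strictly smaller than the set of all normalised positive definite sequences. Consequently, symmetry and Parseval's identity are not the only restrictions on a profile. We can say exactly how far below its mean a function may go before a further restriction appears.

\begin{corollary}\label{cor:half}
Let $f\colon\T\to[0,\infty)$ be even and continuous, with $\int f=1$. If $f\ge1/2$, then there are Littlewood polynomials satisfying~\eqref{eq:limit}. This becomes false if $1/2$ is replaced by any smaller constant.
\end{corollary}

The proof also controls the coefficients. Call $X$ \emph{symmetric} if $X$ and $-X$ have the same law. Multiplying a sign process by one independent random sign makes it symmetric, and does not change its spectral measure.

\begin{theorem}\label{thm:local}
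Let $X$ be a symmetric sign process with continuous spectral density~$f$. There exist Littlewood polynomials $P_N$ satisfying~\eqref{eq:limit} such that, for every $m$ and every $w\in\{-1,1\}^m$, the frequency of the word $w$ among the coefficients of $P_N$ tends to $\Pr\big((X_0,\dots,X_{m-1})=w\big)$.
\end{theorem}

In particular, there are ultraflat Littlewood polynomials in which every word of length $m$ has limiting frequency $2^{-m}$. Our arguments are qualitative, and we obtain no rate of convergence in~\eqref{eq:limit}.

We build on the method of~\cite{O1,O2}, in which a trigonometric polynomial on a torus is sampled along quadratic phases. Sections~\ref{sec:spread} and~\ref{sec:waves} adapt two arguments of~\cite{O2} to a non-constant modulus. The new ingredients are a way of modelling an arbitrary sign process by a random rotation (Section~\ref{sec:rotation}), and a packing theorem for rotations that are far from uniformly distributed (Section~\ref{sec:packing}).

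\section{Outline of the proof}

For a finite set $S\subseteq\Z$, write $X_S=\prod_{j\in S}X_j$. The results above will be deduced in Section~\ref{sec:end} from the following statement.

\begin{theorem}\label{thm:finite}
Let $X$ be a symmetric sign process whose spectral density $f$ is continuous and strictly positive. Let $m\ge1$ and $\eta>0$. For every sufficiently large $N$ there is a Littlewood polynomial $P$ of length $N$ with $\big||P|^2/N-f\big|\le\eta$ on $\T$, and
\[
 \bigg|\frac1N\sum_{k=0}^{N-m}\prod_{j\in S}\eps_{k+j}-\E[X_S]\bigg|\le\eta
\]
for every $S\subseteq\{0,\dots,m-1\}$.
\end{theorem}

Until Section~\ref{sec:end} we fix $X$ and $m$, the letter $S$ denotes a subset of $\{0,\dots,m-1\}$, and $\delta>0$ is small. Except in Section~\ref{sec:packing}, implicit constants depend only on $X$ and~$m$. We write $o_\delta(1)$ for a quantity that tends to zero with $\delta$, uniformly in all later choices. The distance from $t\in\T$ to $0$ is $\|t\|$.

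\subsection{Strategy}

Let $F(y)=\sum_bc_be(b\cdot y)$ be a real trigonometric polynomial on $\T^n$ that is close to $\pm1$ at most points. Split $[0,N)$ into $H$ blocks, and on the $h$th block let the coefficient $\eps_k$ be roughly $F(k\theta_h+k^2v/2N)$. The frequency $b$ then contributes to $P$ only on an arc of length $|b\cdot v|/H$, whose position is governed by $b\cdot\theta_h$. On that arc the profile has height $|c_b|^2/|b\cdot v|$. We need the heights to agree with $f$, and the arcs to be disjoint and to cover most of the circle.

When $f$ is constant, an arc may be placed anywhere, and in~\cite{O1,O2} the $\theta_h$ are selected from the whole torus. In general, an arc can only be placed where $f$ has the right value. The $\theta_h$ must therefore be confined to a tiny part of the torus, and yet the arcs must still fill the circle. We use the process $X$ to find a distribution of $\theta$ under which they do so on average, and then turn this fractional packing into a true one.

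\subsection{The auxiliary polynomial}

The \emph{spectrum} of a trigonometric polynomial is the set of frequencies with non-zero coefficient.

\begin{definition}
A finite set $\cB\subseteq\Z^n\setminus\{0\}$ is \emph{separated} if $\cB=-\cB$, $|\cB|\ge4$, and any two elements of $\cB$ are equal, opposite or linearly independent.
\end{definition}

\begin{proposition}\label{prop:aux}
There exist a real trigonometric polynomial $F(y)=\sum_{b\in\cB}c_be(b\cdot y)$ on some torus $\T^n$ with separated spectrum $\cB$, a vector $v\in\R^n$ with rationally independent coordinates, and a random point $\theta\in\T^n$ with bounded density, for which the following hold, where $w_b:=|b\cdot v|$.
\begin{itemize}
\item[$(a)$] $\|F\|_\infty\le1+\delta$.
\item[$(b)$] Each $b\cdot\theta$ has a continuous density $p_b$. Moreover, $\sum_bw_bp_b(t)<1$ for all $t\in\T$, and $\sum_bw_b\ge1-O(\delta)$.
\item[$(c)$] Almost surely, $|c_b|^2/w_b=f(b\cdot\theta)+O(\delta)$ for every $b\in\cB$.
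\item[$(d)$] Almost surely, $\int\prod_{j\in S}F(y+j\theta)\,dy=\E[X_S]+O(\delta)$ for every $S$.
\end{itemize}
\end{proposition}

\subsection{The packing}

The next proposition says that the inequality in $(b)$ is all that we need in order to separate the arcs. The case in which $\theta$ is uniform is the signed interval packing lemma of~\cite{O1}.

\begin{proposition}\label{prop:pack}
Let $\cB\subseteq\Z^n$ be separated, and let $w_b=w_{-b}>0$ for $b\in\cB$. Let $\theta\in\T^n$ be a random point with bounded density, such that each $b\cdot\theta$ has a continuous density $p_b$, and $\sum_bw_bp_b(t)<1$ for all $t$. Let $\Omega\subseteq\T^n$ satisfy $\Pr(\theta\in\Omega)=1$. For every sufficiently large $H$ there exist $\theta_1,\dots,\theta_H\in\Omega$ such that the closed arcs with centre $b\cdot\theta_h$ and length $w_b/H$, for $b\in\cB$ and $1\le h\le H$, are pairwise disjoint.
\end{proposition}

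We prove Proposition~\ref{prop:aux} in Sections~\ref{sec:rotation} and~\ref{sec:spread}, Proposition~\ref{prop:pack} in Section~\ref{sec:packing}, and Theorem~\ref{thm:finite} in Section~\ref{sec:waves}.

\section{From a process to a rotation}\label{sec:rotation}

We begin with a polynomial from~\cite{O1}.

\begin{lemma}\label{lem:G}
There is a real trigonometric polynomial $G$ on some torus $\T^d$ with $|G|\le1$, $\int G=0$ and $\int G^2\ge1-\delta$, whose spectrum has at least four elements, each with last non-zero coordinate $\pm1$.
\end{lemma}

\begin{proof}
Set $G_0=0$ and $G_j=G_{j-1}+\frac12(1-G_{j-1}^2)\cos(2\pi y_j)$. Then $|G_j|\le1$, because $(1-x^2)/2\le1-|x|$. Every new frequency has $j$th coordinate $\pm1$, and each step adds at least two. Finally,
\[
 \int G_j^2-\int G_{j-1}^2=\frac18\int(1-G_{j-1}^2)^2\ge\frac18\Big(1-\int G_{j-1}^2\Big)^2,
\]
so $\int G_j^2\to1$. Take $G=G_d$ with $d$ large.
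\end{proof}

Fix $\rho>0$ such that $f(t)\le(1+\delta)f(t')$ whenever $\|t-t'\|\le2\rho$. Periodic pieces of $X$ give a model of $X$ whose spectral measure is atomic, and so is only weakly close to~$f$. To make it close pointwise, we multiply by a slowly moving copy of $G$. It is important that the speed of $G$ is chosen before the period.

\begin{lemma}\label{lem:rotation}
There exist a real trigonometric polynomial $F_0(y)=\sum_{a\in\cA}d_ae(a\cdot y)$ on some torus $\T^l$ with separated spectrum $\cA$, a point $\omega^*\in\T^l$, and a random point $\omega\in\T^l$ with bounded density, such that:
\begin{itemize}
\item[$(a)$] $|F_0|\le1$ and $\|F_0\|_2^2\ge1-2\delta$;
\item[$(b)$] each $a\cdot\omega$ has a continuous density $p_a$, and $\sum_a|d_a|^2p_a\le(1+3\delta)f$ on $\T$;
\item[$(c)$] almost surely, $\|a\cdot\omega-a\cdot\omega^*\|\le\rho$ for every $a\in\cA$;
\item[$(d)$] almost surely, $\int\prod_{j\in S}F_0(y+j\omega)\,dy=\E[X_S]+O(\delta)$ for every $S$.
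\end{itemize}
\end{lemma}

\begin{proof}
Take $G$ from Lemma~\ref{lem:G}. Let $\xi\in\T^d$ have independent coordinates with continuous densities, supported so close to $0$ that $\|s\cdot\xi\|\le\rho/2$ for every $s$ in the spectrum of $G$, and $\|G(\cdot+j\xi)-G\|_\infty\le\delta$ for $0\le j<m$. Each such $s$ has a coordinate $\pm1$, so $s\cdot\xi$ has a continuous density $\kappa_s$. The function
\[
 \kappa:=\sum_s|\widehat G(s)|^2\kappa_s
\]
is continuous, has integral at most $1$, and is supported within $\rho/2$ of $0$. Hence $\kappa*f\le(1+\delta)f$.

Given $M\ge1$, choose functions $A_0,\dots,A_{M-1}\colon[0,1)\to\{-1,1\}$ with the same joint law as $X_0,\dots,X_{M-1}$. Define $U_M$ on $\T^2=[0,1)^2$ by $U_M(y_1,y_2)=A_{\lfloor My_1\rfloor}(y_2)$. Let $V_M$ be a Fej\'er mean of $U_M$ with $\|V_M-U_M\|_2\le1/M$, so that $|V_M|\le1$, and put $\alpha_M=(1/M,0)$. Translation by $\alpha_M$ shifts the index of $A$ cyclically. By stationarity, therefore,
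\begin{equation}\label{eq:corr}
 \int\prod_{j\in R}V_M(y+j\alpha_M)\,dy\to\E[X_R]\qquad(M\to\infty)
\end{equation}
for every finite set $R$ of non-negative integers.

Let $\nu_M$ be the measure on $\T$ obtained by placing mass $|\widehat V_M(q)|^2$ at $q\cdot\alpha_M$ for each $q\in\Z^2$. Then
\[
 \int e(kt)\,d\nu_M(t)=\int V_M(y)V_M(y+k\alpha_M)\,dy\to\E[X_0X_k]
\]
for every $k$, so $\nu_M\to f(t)\,dt$ weakly. Since $\kappa$ is uniformly continuous, $\kappa*\nu_M\to\kappa*f$ uniformly. As $f$ is strictly positive, we may fix $M$ so large that
\[
 \kappa*\nu_M\le(1+2\delta)f,\qquad \|V_M\|_2^2\ge1-\delta,
\]
and the two sides of~\eqref{eq:corr} differ by at most $\delta$ for every $R\subseteq\{0,\dots,m-1\}$.

Now define
\[
 F_0(y,y')=V_M(y)G(y'),\qquad \omega^*=(\alpha_M,0),\qquad \omega=(\alpha_M+\zeta,\xi),
\]
where $\zeta$ is uniform on a very small ball about $0$ in $\T^2$, and independent of $\xi$. Part $(a)$ is clear. Every frequency $a=(q,s)$ of $F_0$ has last non-zero coordinate $\pm1$, so $\cA$ is separated. The density of $a\cdot\omega$ is
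\[
 p_a(t)=\E\big[\kappa_s(t-q\cdot\alpha_M-q\cdot\zeta)\big].
\]
It is continuous, and tends uniformly to $\kappa_s(t-q\cdot\alpha_M)$ as the ball shrinks. Thus $\sum_a|d_a|^2p_a$ tends uniformly to $\kappa*\nu_M$, and $(b)$ and $(c)$ hold if the ball is small enough.

For a small enough ball, the integral in $(d)$ equals $\E[X_S]\int G^{|S|}+O(\delta)$. If $|S|$ is even, then $\int G^{|S|}=1+O(\delta)$. If $|S|$ is odd, then $\E[X_S]=0$, since $X$ is symmetric. This proves $(d)$.
\end{proof}

\section{Spreading the coefficients}\label{sec:spread}

We next split each frequency of $F_0$ into many, in order to give the arcs the correct heights. We need the lemma on spreading with equal coefficient magnitudes from~\cite[Section~4]{O2}.

\begin{lemma}[OpenAI]\label{lem:chirp}
Let $\Lambda\subseteq\R\setminus\{0\}$ be finite with $\Lambda=-\Lambda$, and let $\alpha>0$. There is a smooth function $g_0\colon[-\frac12,\frac12]\to[0,1]$, vanishing near the endpoints, with the following property. For every sufficiently large $T$ there are trigonometric polynomials $\varphi_\beta$, for $\beta\in\Lambda$, such that $\varphi_{-\beta}=\overline{\varphi_\beta}$, the spectrum of $\varphi_\beta$ is $\{u\in\Z:|u|\le T|\beta|/2\}$, its coefficients all have the same modulus, $\|\varphi_\beta\|_2=1$, and
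\[
 \big|\varphi_\beta(z)-g_0(z)e(T\beta z^2/2)\big|\le\alpha\qquad(|z|\le1/2).
\]
\end{lemma}

The proof of the next lemma is the one used in~\cite[Section~4]{O2}, where $\tau_a=|d_a|^2$.

\begin{lemma}\label{lem:spread}
Let $F_0$ be as in Lemma~\ref{lem:rotation}, and let $\tau_a=\tau_{-a}>0$ for $a\in\cA$. There exist a real trigonometric polynomial $F$ on some torus $\T^l\times\T^D$, with coefficients $c_b$ and separated spectrum $\cB=\bigcup_{a\in\cA}\{a\}\times U_a$, and a vector $v$ with rationally independent coordinates, such that
\begin{equation}\label{eq:tuned}
 |c_b|^2=\frac{|d_a|^2}{|U_a|}\qquad\text{and}\qquad(1-\delta)\tau_a\le|U_a|\,|b\cdot v|\le(1+\delta)\tau_a
\end{equation}
for all $b\in\{a\}\times U_a$. Moreover, there are measurable functions $g\colon\T^D\to[0,1]$ and $\Phi\colon\T^D\to\R^l$ such that, for all $y$ and $z$,
\begin{equation}\label{eq:approx}
 \big|F(y,z)-g(z)F_0(y+\Phi(z))\big|\le\delta.
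\end{equation}
\end{lemma}

\begin{proof}
Write $\cA=\{\pm a_1,\dots,\pm a_D\}$, and choose $v_0\in\R^l$ orthogonal to no $a_i$. Since $\cA$ is separated, for each $j$ there is a vector $W_j^0$ orthogonal to $a_j$ and to no other $a_i$. Choose $W_j^1$ with
\[
 a_j\cdot W_j^1=\tau_{a_j}\Big(|a_j\cdot v_0|\prod_{i\ne j}|a_j\cdot W_i^0|\Big)^{-1},
\]
and set $W_j=W_j^0+sW_j^1$. For each $a\in\cA$ we have
\[
 \frac{|a\cdot v_0|}{s}\prod_{j=1}^D|a\cdot W_j|\to\tau_a\qquad(s\downarrow0).
\]
Fix $s>0$ so that the left-hand side is within $\delta\tau_a/2$ of $\tau_a$ for every $a$. Apply Lemma~\ref{lem:chirp} to the numbers $a\cdot W_j$, with $\alpha$ so small that $D\alpha(1+\alpha)^{D-1}\sum_a|d_a|\le\delta$, and define
\[
 F(y,z)=\sum_{a\in\cA}d_ae(a\cdot y)\prod_{j=1}^D\varphi_{a\cdot W_j}(z_j).
\]
This function is real. Replacing the factors one at a time gives~\eqref{eq:approx}, with $g(z)=\prod_jg_0(z_j)$ and $\Phi(z)=\frac T2\sum_jz_j^2W_j$ for $z\in[-\frac12,\frac12)^D$. The spectrum is separated because $\cA$ is. Each $U_a$ is a box, with
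\[
 |U_a|=\big(1+o(1)\big)T^D\prod_j|a\cdot W_j|\qquad(T\to\infty).
\]
So for large $T$ the vector $v=(v_0/sT^D,0)$ satisfies~\eqref{eq:tuned} with strict inequalities. A small perturbation makes its coordinates rationally independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aux}]
Put $f_a=f(a\cdot\omega^*)$, and note that $f_{-a}=f_a$, since $f$ is even. Apply Lemma~\ref{lem:spread} with
\[
 \tau_a=(1-10\delta)|d_a|^2/f_a.
\]
Let $\theta=(\omega,\zeta')$, where $\zeta'$ is uniform on a very small ball about $0$ in $\T^D$, and independent of $\omega$. Part $(a)$ follows from~\eqref{eq:approx}.

Write $p=\sum_a|d_a|^2p_a$. Wherever $p_a(t)>0$, Lemma~\ref{lem:rotation}$(c)$ shows that $f_a$ and $f(t)$ differ by a factor of at most $1+\delta$. Hence, by~\eqref{eq:tuned} and Lemma~\ref{lem:rotation}$(b)$,
\[
 \sum_{b=(a,u)\in\cB}w_bp_a(t)\le(1+\delta)^2(1-10\delta)\frac{p(t)}{f(t)}\le(1+\delta)^2(1-10\delta)(1+3\delta)<1.
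\]
For $b=(a,u)$, the density $p_b(t)=\E[p_a(t-u\cdot\zeta')]$ is continuous, and tends uniformly to $p_a$ as the ball shrinks. This gives the first inequality in $(b)$. For the second, note that $(1+3\delta)f-p$ is non-negative and has integral at most $5\delta$. Therefore
\[
 \sum_bw_b\ge\big(1-O(\delta)\big)\int\frac pf\ge\big(1-O(\delta)\big)\Big(1-\frac{5\delta}{\min f}\Big)=1-O(\delta).
\]

By~\eqref{eq:tuned} we have $|c_b|^2/w_b=f_a+O(\delta)$. If the ball is small, then $\|b\cdot\theta-a\cdot\omega^*\|\le2\rho$ almost surely, and $(c)$ follows.

Finally, $\|F\|_2=\|F_0\|_2\ge1-O(\delta)$, so~\eqref{eq:approx} gives $\int g^2\ge1-O(\delta)$, and hence $\int g^{|S|}=1+O(\delta)$. If the ball is small, then replacing $\zeta'$ by $0$ changes the integral in $(d)$ by at most $\delta$. By~\eqref{eq:approx} and translation invariance in $y$, that integral therefore equals
\[
 \int g(z)^{|S|}\,dz\int\prod_{j\in S}F_0(y+j\omega)\,dy+O(\delta)=\E[X_S]+O(\delta).\qedhere
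\]
\end{proof}

\section{Packing the arcs}\label{sec:packing}

We use Kahn's fractional form~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. Given non-negative weights on the edges of a hypergraph, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it.

\begin{theorem}[Kahn]\label{thm:kahn}
For every $r\ge2$ and $\gamma>0$ there exists $\alpha>0$ such that the following holds. If an $r$-uniform hypergraph has edge weights of total $W$, with all vertex loads at most $1$ and all pair loads at most $\alpha$, then it has a matching of size at least $W/(1+\gamma)$.
\end{theorem}

As in~\cite{O1}, the vertices will be randomly placed slots. Here both the supply of slots and the weights of the edges must follow the distribution of~$\theta$.

\begin{proof}[Proof of Proposition~\ref{prop:pack}]
Implicit constants in this proof may depend on everything except $H$. Write $\cB=\{\pm b_1,\dots,\pm b_r\}$, $w_i=w_{b_i}$ and $t_i=\|b_i\cdot\theta\|$. Then $t_i$ has density $q_i=p_{b_i}+p_{-b_i}$ on $[0,1/2]$, and we may choose $\gamma>0$ such that $(1+\gamma)^5\sum_iw_iq_i<1$ everywhere. For $i\ne j$, the map $\theta\mapsto(b_i\cdot\theta,b_j\cdot\theta)$ is a homomorphism onto $\T^2$, so $(t_i,t_j)$ has a bounded density.

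Let $\beta>0$ be a small constant, and divide $[0,1/2]$ into $\lceil\beta H\rceil$ equal \emph{cells}. By uniform continuity, for large $H$ we can assign to each cell $I$ numbers $\rho_i(I)$, bounded below by a positive constant, with
\[
 \sum_i\rho_i(I)=1\qquad\text{and}\qquad\rho_i(I)\ge(1+\gamma)^5w_i\max_Iq_i.
\]
Independently for each cell $I$, choose a type $i$ with probability $\rho_i(I)$, and then a uniformly random translate of the grid $\ell_i\Z$, where $\ell_i=(1+\gamma)w_i/H$. The grid intervals contained in $I$ are \emph{slots of type $i$}. The \emph{core} of such a slot is the concentric open interval of length $\gamma w_i/H$. Put $\pi_i(I)=\gamma\rho_i(I)/(1+\gamma)$, and for $t\in I$ define
\[
 Y_i(t)=\begin{cases}1/\pi_i(I)&\text{if $t$ is in the core of a slot of type $i$,}\\0&\text{otherwise.}\end{cases}
\]
Then $Y_i=O(1)$. The mean of $Y_i(t)$ is at most $1$, with equality if $t$ is at distance at least $\ell_i$ from the ends of its cell.

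Form a hypergraph whose vertices are the slots. An edge is a tuple $(s_1,\dots,s_r)$ containing one slot of each type, and its weight is
\[
 (1+\gamma)^3H\cdot\E_\theta\Big[\prod_iY_i(t_i)\,\mathbf 1[t_i\in s_i]\Big].
\]
We keep only edges of positive weight. There are $O(H)$ vertices. Whatever the slots, every vertex load is $O(1)$, and every pair load is $O(1/H)$.

\medskip\noindent\textbf{Claim 1:} If $\beta$ is small enough, the expected total weight is at least $(1+\gamma)^2H$.

\smallskip
The total weight is $(1+\gamma)^3H\,\E_\theta\big[\prod_iY_i(t_i)\big]$. The product has mean $1$ over the choice of slots, provided that the $t_i$ lie in distinct cells and each is at distance at least $\ell_i$ from the ends of its cell. The first condition fails with probability $O(1/H)$. The second fails with probability at most $\sum_i2\ell_i(\beta H+2)\max q_i$, which is as small as we like when $\beta$ is small and $H$ is large. This proves the claim, and we now fix $\beta$.

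\medskip\noindent\textbf{Claim 2:} Condition on the slots in a cell $I$, and let $s$ be one of them. The load of $s$ exceeds $1$ with probability $O(1/H)$.

\smallskip
Let $s$ have type $i$ and core $s^\circ$, and put $Z(\theta)=\prod_{j\ne i}Y_j(t_j)$. The load of $s$ is
\[
 \frac{(1+\gamma)^3H}{\pi_i(I)}\,\E_\theta\big[\mathbf 1[t_i\in s^\circ]\,Z(\theta)\big].
\]
A cell has only one type, so $Z(\theta)=0$ unless the $t_j$ with $j\ne i$ lie in distinct cells other than~$I$. Thus $Z(\theta)$ has conditional mean at most $1$, and the mean load is at most
\[
 \frac{(1+\gamma)^3H}{\pi_i(I)}\cdot\frac{\gamma w_i}{H}\max_Iq_i\le\frac1{1+\gamma}.
\]
To bound the variance, take an independent copy $\theta'$ of $\theta$, with corresponding points $t'_j$. The variables $Z(\theta)$ and $Z(\theta')$ are conditionally independent unless $t_j$ and $t'_{j'}$ share a cell for some $j,j'\ne i$. For each cell $I'$ and each $j\ne i$ we have $\Pr(t_i\in s^\circ,\,t_j\in I')=O(H^{-2})$. So the probability that $t_i,t_i'\in s^\circ$ and some cell is shared is $O(H\cdot H^{-4})$. The load therefore has variance $O(1/H)$, and the claim follows by Chebyshev's inequality.

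\medskip
Delete every edge containing a slot of load greater than $1$. By Claim~2 the expected weight deleted is $O(1)$. By Claim~1, some choice of slots leaves total weight at least $(1+\gamma)H$, and Theorem~\ref{thm:kahn} then gives $H$ disjoint edges. For the $h$th of them, choose $\theta_h\in\Omega$ such that each $\|b_i\cdot\theta_h\|$ lies in the core of the corresponding slot. The arcs of length $w_i/H$ centred at $\pm b_i\cdot\theta_h$ lie in the interiors of this slot and of its reflection, and so all the arcs are disjoint.
\end{proof}

\section{Constructing the polynomial}\label{sec:waves}

Take $F$, $v$ and $\theta$ from Proposition~\ref{prop:aux}, and let $\Omega$ be the set on which its parts $(c)$ and $(d)$ hold. Apply Proposition~\ref{prop:pack} with $H$ so large that $f$ varies by at most $\delta$ on arcs of length $1/H$, and $F$ varies by at most $\delta$ over distances $m|v|/H$. These choices are made before $N$, and $o(1)$ now refers to $N\to\infty$.

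Put $x_h=(h-\frac12)/H$. Call $k$ \emph{central in block $h$} if $|k/N-x_h|\le(1-2\delta)/2H$, and for such $k$ set
\[
 u_k=k\theta_h+\frac N2\Big(\frac kN-x_h\Big)^2v.
\]

\begin{proposition}\label{prop:B}
For every sufficiently large $N$ there is a continuous function $B\colon\T\to\C$ with real Fourier coefficients such that:
\begin{itemize}
\item[$(a)$] $|B|^2=f+o_\delta(1)$ uniformly on $\T$;
\item[$(b)$] $\sum_{k\notin[0,N)}|\widehat B(k)|\le\delta$;
\item[$(c)$] $\sqrt N\,|\widehat B(k)|\le1+O(\sqrt\delta)$ for $0\le k<N$;
\item[$(d)$] $\sqrt N\,\widehat B(k)=F(u_k)+O(\sqrt\delta)$ for central $k$.
\end{itemize}
\end{proposition}

The construction of $B$, including the treatment of the endpoints and the gaps, follows~\cite[Section~5]{O2}. We use three standard estimates; see~\cite[Section~2]{O2} or~\cite[Chapter~VIII]{Stein}.

\begin{lemma}\label{lem:osc}
Let $A$ and $\psi$ be smooth on a compact interval, with $\psi$ real and $\psi''$ nowhere zero. Put $V=\|A\|_\infty+\int|A'|$ and $\mathcal I(k)=\sqrt N\int A(t)e(N\psi(t)-kt)\,dt$.
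\begin{itemize}
\item[$(a)$] If $\psi''$ is constant, then $|\mathcal I(k)|=O\big(V|\psi''|^{-1/2}\big)$.
\item[$(b)$] If $|\psi'-k/N|\ge\eta>0$ throughout, then $|\mathcal I(k)|=O\big(V/\eta\sqrt N\big)$.
\item[$(c)$] If $A$ and $\psi$ are fixed and $A$ vanishes near the endpoints, then, uniformly for $0\le k<N$,
\[
 \mathcal I(k)=\frac{A(t_0)}{\sqrt{|\psi''(t_0)|}}\,e\Big(N\psi(t_0)-kt_0+\frac{\sgn\psi''}8\Big)+o(1),
\]
where $\psi'(t_0)=k/N$. The main term is zero if there is no such $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
We define $B$ first on the packed arcs, and then on the gaps between them.

\medskip\noindent\emph{The arcs.}
Let $J$ be the interval $|x|\le(1-\delta)/2H$, and choose $0<\sigma<1$ with $\sigma H\sum_b|c_b|\le\delta$. Let $\chi\colon J\to[\sigma,1]$ be smooth and even, equal to $1$ for $|x|\le(1-2\delta)/2H$, and equal to $\sigma$ on an interval at each end of $J$. Define $Q$ by $Q''=\chi^2$ and $Q(0)=Q'(0)=0$, so that $|Q'|<1/2H$.

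Each packed arc is disjoint from its reflection, and so avoids $0$ and $1/2$. Let $t_{b,h}\in(-\frac12,\frac12)$ represent $-b\cdot\theta_h$, and put $\lambda_b=b\cdot v$. The map
\[
 x\mapsto t_{b,h}-\lambda_bQ'(x-x_h)
\]
is a diffeomorphism from $x_h+J$ onto an interval $I_{b,h}$ inside the packed arc centred at $t_{b,h}$. Write $\tau(t)$ for its inverse, and for $t\in I_{b,h}$ set
\[
 \psi(t)=(t-t_{b,h})\tau(t)+\lambda_bQ(\tau(t)-x_h),\qquad
 B(t)=\frac{c_b}{\sqrt{w_b}}\,e\Big(N\psi(t)+\frac{\sgn\lambda_b}8\Big).
\]
Differentiating, we find that $\psi'=\tau$ and $\psi''=-1/\big(\lambda_b\chi(\tau-x_h)^2\big)$. Replacing $b$ by $-b$ shows that $B(-t)=\overline{B(t)}$ and $\tau(-t)=\tau(t)$. By Proposition~\ref{prop:aux}$(c)$ and the evenness of $f$, we have $|B|^2=f+O(\delta)$ on these intervals. Their total length is at least $(1-2\delta)\sum_bw_b\ge1-O(\delta)$.

Let $\chi_0\colon J\to[0,1]$ be smooth, vanish near the endpoints, be monotone on the two end intervals where $\chi=\sigma$, and equal $1$ elsewhere. Split the contribution of $I_{b,h}$ to $\sqrt N\,\widehat B(k)$ using the cutoff $\chi_0(\tau-x_h)$. By Lemma~\ref{lem:osc}$(a)$, the part with the factor $1-\chi_0$ is $O(\sigma|c_b|)$, and the sum of these parts is $O(\delta)$. By Lemma~\ref{lem:osc}$(c)$, the other part is $o(1)$ unless $x:=k/N-x_h\in J$, in which case it is
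\[
 c_b\,\chi_0(x)\chi(x)\,e\big(-kt_{b,h}+N\lambda_bQ(x)\big)+o(1).
\]
At most one $h$ has $x\in J$. Summing over $b$, the intervals $I_{b,h}$ contribute in total
\begin{equation}\label{eq:mainterm}
 \chi_0(x)\chi(x)\,F\big(k\theta_h+NQ(x)v\big)+O(\delta)+o(1),
\end{equation}
where the first term is absent if there is no such $h$. This term has modulus at most $1+\delta$, and equals $F(u_k)$ when $k$ is central.

\medskip\noindent\emph{The gaps.}
Let the gaps left in $[0,1/2]$ have lengths $\ell_1,\dots,\ell_R$, with sum $L=O(\delta)$. At the points $0$ and $1/2$ prescribe $\tau=1/2$ and $B=\sqrt f$, so that $\tau$ and $B$ are now given at both ends of every gap. Choose disjoint closed intervals $K_i\subseteq(0,1)$ of lengths $\ell_i/2L$, whose endpoints avoid these finitely many values of $\tau$. Extend $\tau$ continuously over the $i$th gap by three linear pieces: a very short one, a middle one that traverses $K_i$, and another very short one. The middle slope is at least $1/2L$. We make the short pieces so steep that the sum of $|\tau'|^{-1/2}$ over all of them is at most $\delta$.

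On each gap let $\psi$ be a primitive of $\tau$, and put $B=A\,e(N\psi)$. Here $A$ is chosen to match the values of $B$ at both ends, with modulus and argument linear in $t$, and with the argument changing by at most $\pi$. Then $\|A\|_\infty+\int|A'|=O(1)$, and each derivative of $A$ is bounded independently of $N$. Extend to $\T$ by $B(-t)=\overline{B(t)}$ and $\tau(-t)=\tau(t)$. The function $B$ is continuous and has real Fourier coefficients. Every gap has length $O(\delta)$ and $f$ is uniformly continuous, so $(a)$ holds.

By Lemma~\ref{lem:osc}$(a)$, the short pieces contribute $O(\delta)$ in total to $\sqrt N\,\widehat B(k)$, and each middle piece contributes $O(\sqrt L)$. There is an $\eta>0$, independent of $N$, such that $k/N$ is within $\eta$ of at most one $K_i$. By Lemma~\ref{lem:osc}$(b)$, all the other middle pieces contribute $o(1)$. The reflected gaps give the conjugate contributions. Together with~\eqref{eq:mainterm}, this proves $(c)$ and $(d)$.

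\medskip\noindent\emph{The tail.}
The function $\tau$ is continuous on $\T$, with values in $(0,1)$. Hence for $k\notin[0,N)$ we have $|N\tau-k|\ge c(N+|k|)$, for some $c>0$ independent of $N$. On each of finitely many intervals, $B=A\,e(N\psi)$ with $\psi'=\tau$, where $A$ and $\psi$ are smooth and their derivatives are bounded independently of $N$. Integrate $B(t)e(-kt)$ by parts on each interval. The boundary terms are values of
\[
 \frac{B(t)e(-kt)}{2\pi i\,(N\tau(t)-k)},
\]
and they cancel, by continuity. The new amplitude, which is a constant multiple of $\big(A/(N\tau-k)\big)'$, and its derivative are both at most $C/(N+|k|)$, with $C$ independent of $N$ and $k$. A second integration by parts gives $|\widehat B(k)|\le C'(N+|k|)^{-2}$. The sum in $(b)$ is therefore $o(1)$.
\end{proof}

It remains to round the coefficients of $B$ to signs. We use the following lemma from~\cite[Section~2]{O1}, whose proof rests on the partial colouring method of Spencer~\cite{S85} and of Lovett and Meka~\cite{LM}.

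\begin{lemma}[OpenAI]\label{lem:round}
Let $y_0,\dots,y_{N-1}\in[-1,1]$, and put $\mu=\frac12\sum_k(1-|y_k|)$. There are signs $\eps_k$ such that
\[
 \max_{t\in\T}\bigg|\sum_{k=0}^{N-1}(\eps_k-y_k)e(kt)\bigg|=O\Big(1+\sqrt{\mu\log(80N/\mu)}\Big),
\]
where the square root is interpreted as $0$ if $\mu=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Set $y_k=\sqrt N\,\widehat B(k)/(1+C\sqrt\delta)$ for $0\le k<N$, where $C$ is the constant in Proposition~\ref{prop:B}$(c)$. Then $|y_k|\le1$. Since $\int f=1$, Parseval's identity and parts $(a)$ and $(b)$ give $\sum_ky_k^2\ge(1-o_\delta(1))N$, and so $\mu=o_\delta(1)N$. For large $N$, Lemma~\ref{lem:round} gives a Littlewood polynomial $P$ with
\begin{equation}\label{eq:rounded}
 \max_t\Big|P(t)-\sum_ky_ke(kt)\Big|=o_\delta(1)\sqrt N.
\end{equation}
By $(b)$, the Fourier series of $B$ converges uniformly to $B$, and $P/\sqrt N=B+o_\delta(1)$ on $\T$. Hence $|P|^2/N=f+o_\delta(1)$, by $(a)$.

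We turn to the correlations. By~\eqref{eq:rounded} and Parseval's identity, $\sum_k(\eps_k-y_k)^2=o_\delta(1)N$. For all but $O(\delta N)$ values of $k$, the indices $k,\dots,k+m-1$ are central in the same block $h$. In that case $|u_{k+j}-u_k-j\theta_h|\le m|v|/H$, and so $(d)$ gives
\[
 y_{k+j}=F(u_k+j\theta_h)+O(\sqrt\delta)\qquad(0\le j<m).
\]
Thus, up to an error $o_\delta(1)$, the average of $\prod_{j\in S}\eps_{k+j}$ is the average of $\prod_{j\in S}F(u_k+j\theta_h)$ over these $k$. For each non-zero $b\in\Z^n$, the phase $b\cdot u_k$ is quadratic in $k$ within a block, with second derivative $b\cdot v/N\ne0$. By van der Corput's second derivative test, the sum of $e(b\cdot u_k)$ over these $k$ in one block is $o(N)$. The average over block $h$ therefore tends to $\int\prod_{j\in S}F(y+j\theta_h)\,dy$, which is $\E[X_S]+O(\delta)$ by Proposition~\ref{prop:aux}$(d)$. Taking $\delta$ small in terms of $\eta$ completes the proof.
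\end{proof}

\section{The possible profiles}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $X^{(m)}$ equal $X$ with probability $1-1/m$, and be a sequence of independent uniform signs otherwise. This is a symmetric sign process with strictly positive spectral density $(1-1/m)f+1/m$. Apply Theorem~\ref{thm:finite} to $X^{(m)}$ with $\eta=1/m$, and let $m=m(N)$ tend to infinity sufficiently slowly. Then~\eqref{eq:limit} holds, and for each fixed finite set $S$ of non-negative integers the average of $\prod_{j\in S}\eps_{k+j}$ tends to $\E[X_S]$. The indicator function of a word is a linear combination of such products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For sufficiency, make the process symmetric and apply Theorem~\ref{thm:local}. For necessity, suppose that $|P_N|^2/N\to f$ weakly along a subsequence. Extend the coefficients of $P_N$ periodically, and shift them by a uniformly random integer in $[0,N)$. This gives a sign process whose $k$th covariance is within $|k|/N$ of the $k$th Fourier coefficient of $|P_N|^2/N$. The space of stationary laws on $\{-1,1\}^\Z$ is compact, and any limit point of these processes has spectral density $f$.
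\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Suppose that $f\ge1/2$, so that $2f-1$ is an even probability density. Let $\xi$ have this density, and let $\phi\in\T$ be uniform and independent of $\xi$. Given $\xi$ and $\phi$, let the $X_k$ be independent signs with means $\cos2\pi(k\xi+\phi)$. This is a sign process, and
\[
 \E[X_0X_k]=\tfrac12\,\E[\cos2\pi k\xi]=\widehat f(k)\qquad(k\ne0).
\]
Its spectral density is therefore $f$, and Theorem~\ref{thm:main} applies.

Now suppose that the statement holds with $1/2$ replaced by some $c\in[0,1)$, and fix an irrational $\alpha\in\T$. Let $\mu$ be $c$ times Lebesgue measure, plus atoms of mass $(1-c)/2$ at $\pm\alpha$. It is a weak limit of even continuous probability densities that are at least $c$. By Theorem~\ref{thm:main} and compactness, $\mu$ is the spectral measure of a sign process $X$. By the mean ergodic theorem, the limits
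\[
 Z_j=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}X_ke(-jk\alpha)
\]
exist in $L^2$, and $\E|Z_j|^2=\mu(\{j\alpha\})$. In particular, $Z_j=0$ unless $j=\pm1$. Let $K_R\ge0$ be the Fej\'er kernel of order $R$. For each $\phi\in\T$,
\[
 \bigg|\frac1n\sum_{k=0}^{n-1}X_kK_R(k\alpha+\phi)\bigg|\le\frac1n\sum_{k=0}^{n-1}K_R(k\alpha+\phi)\to1.
\]
Letting $n\to\infty$ and then $R\to\infty$, we obtain $2\,|\operatorname{Re}(e(-\phi)Z_1)|\le1$ almost surely. This holds for all rational $\phi$ simultaneously, so $|Z_1|\le1/2$ almost surely. Hence $(1-c)/2=\E|Z_1|^2\le1/4$, that is, $c\ge1/2$.
\end{proof}

\end{document}
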